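\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Integral Factorial Ratios from One Prime or One Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bober classified the factorial ratios of height one that are integers for every $n$. We obtain the same classification from either of two much weaker hypotheses. It is enough that the ratio be $p$-adically bounded at one prime $p$ not dividing the parameters, however small $p$ is. For a fixed number of factorials it is also enough that one term be an integer, provided that its index exceeds $\exp((\log M)^{3/4+o(1)})$, where $M$ is the size of the parameters. The first result fails in height two and at primes dividing the parameters. In the second, $3/4$ cannot be replaced by a number below $1/2$.
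\end{abstract}

\maketitle

\section{Introduction}

The following problem goes back, in the language of step functions, to Vasyunin's work \cite{Va} on the Nyman--Beurling criterion.

\begin{prob}\label{p1}
Let $\ba\in\N^K$ and $\bb\in\N^L$ satisfy $\sum a_k=\sum b_l=M$. When is
\[
u_n=u_n(\ba,\bb)=\frac{(a_1n)!\cdots(a_Kn)!}{(b_1n)!\cdots(b_Ln)!}
\]
an integer for every $n$?
\end{prob}

We call such a ratio \emph{integral}, and we call $L-K$ its \emph{height}. Bober settled the case of height one, using work of Rodriguez-Villegas \cite{RV} and of Beukers and Heckman \cite{BH}.

\begin{thm}[{Bober \cite[Theorem 1.2]{Bo}}]\label{bober}
Let $L=K+1$. Cancel the entries common to $\ba$ and $\bb$, and divide the remaining entries by their greatest common divisor. The ratio is integral if and only if the result is, up to order, one of
\[
(a+b;\ a,b),\qquad (2a,b;\ a,2b,a-b),\qquad (2a,2b;\ a,b,a+b),
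\]
with $a,b$ coprime and all entries positive, or one of the $52$ sporadic vectors in \cite[Table 2]{Bo}.
\end{thm}

Soundararajan \cite{So1} later gave an elementary proof. For larger heights, bounds on $K+L$ and many examples are known \cite{BB,So1,So2}. All of this work starts from the hypothesis that the valuation $\nu_p(u_n)$ is nonnegative for every $p$ and every $n$. We ask how much of that hypothesis is needed.

\begin{prob}\label{p2}
Does the classification remain true if $\nu_p(u_n)\ge0$ is assumed for only one prime $p$, or for only one index $n$?
\end{prob}

The answer is easily seen to be yes when $p$ or $n$ exceeds a suitable power of $M$; compare \cite[Lemma 3.3]{Bo}. Our concern is with small $p$ and $n$. For primes there turns out to be no size condition at all. Let $s_q(m)$ be the sum of the digits of $m$ in base $q$.

\begin{thm}\label{oneprime}
Let $L=K+1$, and let $q\ge2$ be an integer prime to every $a_k$ and $b_l$. Put
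\[
S(n)=\frac1{q-1}\Big(\sum_l s_q(b_ln)-\sum_k s_q(a_kn)\Big),
\]
so that $S(n)=\nu_q(u_n)$ when $q$ is prime. The following are equivalent.
\begin{enumerate}
\item $(\ba,\bb)$ reduces to a vector listed in Theorem \ref{bober}.
\item $S(n)\ge0$ for all $n$.
\item $S(n)$ is bounded below.
\end{enumerate}
\end{thm}

Thus, if a ratio of height one is not on the list, then every prime not dividing a parameter occurs to arbitrarily high powers in its denominators. By \cite{RV}, it follows that in height one the series $\sum u_nz^n$ is algebraic as soon as its coefficients are $p$-adically bounded at one such prime.

For the second half of Problem \ref{p2} we consider individual quotients, whose entries need have no common factor. Call a vector $v=(\ba,\bb)\in\R_{\ge0}^{K+L}$ \emph{balanced} if $\sum a_k=\sum b_l$, and put
\[
f(x;v)=\sum_k\floor{a_kx}-\sum_l\floor{b_lx}.
\]
Let $\cL$ be the cone of balanced $v$ with $f(x;v)\ge0$ for all $x\ge0$. By Landau's criterion \cite{La}, its points with positive integer entries are exactly the integral ratios.

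\begin{thm}\label{oneterm}
For all $K,L\ge1$ there is a constant $C$ with the following property. Let $v=(\ba,\bb)\in\N^{K+L}$ be balanced, with entries at most $X$, where $X\ge16$. If the single number
\[
U(v)=\frac{a_1!\cdots a_K!}{b_1!\cdots b_L!}
\]
is an integer, then some $w\in\cL$ satisfies
\[
\max_i|v_i-w_i|<R(X):=\exp\big(C(\log X)^{3/4}(\log\log X)^{1/4}\big).
\]
\end{thm}

\begin{cor}\label{cor}
\begin{enumerate}
\item In Theorem \ref{oneterm}, suppose that $L=K+1$ and that all entries of $v$ exceed $R(X)$. Then $w$ is obtained from a positive real multiple of a sporadic vector, or from a member of one of the three families with real $a$ and $b$, by inserting equal entries into the numerator and the denominator and reordering.
\item There is a constant $C'=C'(K,L)$ such that, with $M_0=\max(M,16)$, if $u_n(\ba,\bb)$ is an integer for one index
\[
n\ge\exp\big(C'(\log M_0)^{3/4}(\log\log M_0)^{1/4}\big),
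\]
then the ratio is integral. In height one it therefore reduces to a vector listed in Theorem \ref{bober}.
\end{enumerate}
\end{cor}

The next proposition shows that neither hypothesis of Theorem \ref{oneprime} can be removed. It also shows that no power of $\log X$ could replace $R(X)$.

\begin{prop}\label{limits}
\begin{enumerate}
\item For every prime $p$ there is a nonintegral ratio of height one with $\nu_p(u_n)\ge0$ for all $n$.
\item For every odd prime $p$ there is a nonintegral ratio of height two, with all parameters prime to $p$, such that $\nu_p(u_n)\ge0$ for all $n$.
\item For every large $n$ there is a nonintegral ratio with $K=2$, $L=3$ and $\log M\ll(\log n)^2$ such that $u_1,\dots,u_n$ are all integers.
\end{enumerate}
\end{prop}

By (iii) and Lemma \ref{separation} below, the best exponent in Theorem \ref{oneterm} and Corollary \ref{cor}(ii) lies between $1/2$ and $3/4$. We have not been able to close this gap. The constants $C$ and $C'$ depend on a compactness argument, and we do not compute them.

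\subsection{Relation to earlier work}
The $p$-adic boundedness of hypergeometric series at large primes is governed by a criterion of Christol \cite{Ch}; see also \cite{FHN}. Sufficient conditions for $p$-integrality are given in \cite{AS}. Inequalities between digit sums also arise as tests for the finite monodromy of $\ell$-adic hypergeometric sheaves \cite{Ka,KRT}. For prime $q$ that theory suggests another route to Theorem \ref{oneprime}, although we have not found the statement in the literature. The argument here is combinatorial and applies to composite bases as well. The function $\varphi$ with which it begins is what ergodic optimization calls a calibrated subaction \cite{Je}.

Exponential sums over primes were applied to the factorization of binomial coefficients by S\'ark\"ozy \cite{Sar}, Sander \cite{San}, Granville and Ramar\'e \cite{GR}, and Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}. Our Lemma \ref{expsum} follows their method. The additional difficulty in Theorem \ref{oneterm} is that all the base $p$ digits of several numbers must be controlled at once, although these numbers may satisfy approximate linear relations. The passage to limiting subtori in Section \ref{real} is in the spirit of Lawrence \cite{Law} and Borisov \cite{Bor}. The counting of carries in Proposition \ref{limits}(iii) is modeled on Pomerance \cite{Po}.

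\subsection{Notation}
We write $\{x\}=x-\floor x$ and $e(x)=e^{2\pi ix}$. The one-sided limits of a function $g$ are $g(x\pm)$. Distances between vectors are taken in the supremum norm, and $N=K+L$.

\section{Preliminaries}

For $z\in(\R/\Z)^N$ put
\[
G(z)=\sum_{i>K}\{z_i\}-\sum_{i\le K}\{z_i\}.
\]
If $v$ is balanced, then $f(x;v)=G(xv)$. This function of $x$ is right continuous and vanishes for small $x\ge0$. If no $xv_i$ is an integer, then
\begin{equation}\label{symmetry}
f(x;v)+f(-x;v)=L-K.
\end{equation}
When the entries of $v$ are integers, $f$ has period $1$, and Legendre's formula gives
\begin{equation}\label{legendre}
\nu_p(U(v))=\sum_{j\ge1}f(p^{-j};v).
\end{equation}
In any base $q$ we have $\sum_{j\ge1}\floor{m/q^j}=(m-s_q(m))/(q-1)$, so
\begin{equation}\label{digits}
S(n)=\sum_{j\ge1}f(n/q^j;v).
\end{equation}

\section{The connection between digit sums and step functions}

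In this section we prove Theorem \ref{oneprime}. By \eqref{digits} and Landau's criterion, (i) implies (ii), and (ii)\,$\Rightarrow$\,(iii) is trivial. We assume (iii) and show that $f=f(\,\cdot\,;\ba,\bb)$ is nonnegative. Theorem \ref{bober} then gives (i).

Regard $f$ as a function on the circle $\R/\Z$, and let $Tx=qx$. The jump of $f$ at $x$ is
\[
\delta(x)=f(x+)-f(x-)=\#\{k:a_kx\in\Z\}-\#\{l:b_lx\in\Z\}.
\]
Let $E$ be the finite set on which $\delta\ne0$. It contains $0$. Since $q$ is prime to the parameters, $T$ permutes $E$, and $\delta(Tx)=\delta(x)$ for $x\in E$. We call the components of the complement of $E$ \emph{cells}.

\begin{lem}\label{potential}
There is an integer valued function $\varphi$, constant on each cell, such that with $\psi=f+\varphi$ we have
\begin{equation}\label{recursion}
\varphi(x)=\min_{Ty=x}\psi(y)\qquad(x\notin E).
\end{equation}
\end{lem}

\begin{proof}
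For $x\in(0,1)$ outside $E$, define
\[
\varphi(x)=\min_{n\ge0}\ \sum_{j\ge1}f\Big(\frac{x+n}{q^j}\Big).
\]
Each term is constant as $x$ runs over a cell, since $(x+n)/q^j\in E$ implies $x\in E$. To see that the minimum exists, fix $t$ so that every cell contains a point $m/q^t$. At that point the sum equals $S(m+q^tn)$ minus the first $t$ terms of \eqref{digits}, and so it is bounded below. Writing $n=k+qn'$ with $0\le k<q$, and $y=(x+k)/q$, gives \eqref{recursion}.
\end{proof}

For $x\in E$, let $x^\downarrow$ be the side of $x$ on which $f$ is smaller, and let $x^\uparrow$ be the other side. The next lemma uses the assumption that the height is one.

\begin{lem}\label{tight}
For every $x\in E$ we have $\delta(x)=\pm1$ and
\[
\varphi((Tx)^\downarrow)=\psi(x^\downarrow),\qquad \varphi(x^\downarrow)\le\varphi(x^\uparrow).
\]
\end{lem}

\begin{proof}
The $q-1$ preimages of $Tx$ other than $x$ lie outside $E$, because $T$ is injective on $E$. Let $\mu$ be the least value of $\psi$ at these points. Taking limits in \eqref{recursion} gives
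\begin{equation}\label{sides}
\varphi((Tx)\pm)=\min\big(\mu,\ f(x\pm)+\varphi(x\pm)\big).
\end{equation}
Summing over the orbit of $x$ under $T$, we find that the averages of $f(\cdot\,+)$ and of $f(\cdot\,-)$ over this orbit are nonnegative. The same holds for the orbit of $-x$, so by \eqref{symmetry} both averages lie in $[0,1]$. They differ by the nonzero integer $\delta(x)$. Hence $\delta(x)=\pm1$, and the average of $f$ on the lower side is $0$. The inequalities $\varphi((Tx)^\downarrow)\le f(x^\downarrow)+\varphi(x^\downarrow)$ along the orbit must therefore all be equalities.

In particular $\mu\ge\psi(x^\downarrow)$. With $D(x)=\varphi(x^\uparrow)-\varphi(x^\downarrow)$, equation \eqref{sides} now gives
\[
D(Tx)=\min\big(\mu-\psi(x^\downarrow),\ D(x)+1\big)\ge\min(0,D(x)+1).
\]
Thus $D(T^jx)\ge0$ for all large $j$. Since $x$ is periodic, $D(x)\ge0$.
\end{proof}

For $m\in\Z$, let $\cA_m$ be the union of the closed cells on which $\varphi\le m$, and let $\cB_m$ be the union of those on which $\psi\le m$. A \emph{valley} is a connected component of one of these sets, provided that the set is not the whole circle. It is a closed arc $[x,x']$, which we traverse in the positive direction. We record three facts.

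\begin{itemize}
\item[(a)] We have $T(\cB_m)=\cA_m$. This follows from \eqref{recursion} by taking closures.
\item[(b)] The map $T$ is a bijection from $E\cap\cB_m$ to $E\cap\cA_m$. Indeed, by Lemma \ref{tight}, a point $x\in E$ lies in $\cB_m$ exactly when $\psi(x^\downarrow)\le m$, and $Tx$ lies in $\cA_m$ exactly when $\varphi((Tx)^\downarrow)\le m$. These two values are equal.
\item[(c)] A valley $[x,x']$ has $\delta(x)=-1$ and $\delta(x')=1$. This is because neither $\varphi$ nor $\psi$ can jump in the direction opposite to $f$.
\end{itemize}

\begin{lem}\label{valley}
If $[x,x']$ is a valley and $y\in(x,x')\setminus E$, then $f(y)<f(x-)$.
\end{lem}

\begin{proof}
Define the \emph{depth} of $y$ in the valley to be
\[
f(x-)-f(y)=-\sum_{z\in E\cap[x,y]}\delta(z).
\]
Call $[x,y]$ a \emph{bad arc} if this depth is at most $0$. By (c), a bad arc contains a whole cell, so the lengths of bad arcs are bounded away from zero. We show that any bad arc gives rise to another that is shorter by a factor of at least $q$. This proves the lemma.

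\emph{A bad arc for some $\cB_m$ yields a bad arc for some $\cA_{m'}$ that is no longer.}
Let $[x,y]$ be the given arc. We may assume that $y$ lies in the first cell on which the depth is at most $0$. All jumps are $\pm1$, so $f(y)=f(x-)$, and $f\le f(y)$ on all cells meeting $[x,y]$. Since $\psi(y)\le m<\psi(x-)$, we get $\varphi(y)<\varphi(x-)$. Put $m'=\varphi(y)$. The set $\cA_{m'}$ omits the cell that ends at $x$, so its component through $y$ is a valley beginning at some $x_1\in[x,y)$. As $f(x_1-)\le f(y)$, the arc $[x_1,y]$ is bad.

\emph{A bad arc of length $\ell$ for $\cA_m$ yields a bad arc of length at most $\ell/q$ for $\cB_m$.}
Let $[x,y]$ be the given arc, lying in the valley $C$. By (a), the set $\cB_m$ is not the whole circle, and $T$ maps each of its components homeomorphically onto a subarc of a component of $\cA_m$, preserving orientation. For each component $C'$ that is mapped into $C$, the set $C'\cap T^{-1}[x,y]$ is an initial segment of $C'$, possibly empty, of length at most $\ell/q$. By (b), the depth of $y$ in $C$ is the sum of $-\delta$ over the points of $E$ in all these segments.

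Suppose that $\cB_m$ has no bad arc of length at most $\ell/q$. A segment that ends at a preimage of $y$ then contributes at least $1$, and by (a) there is such a segment. Any other nonempty segment is a whole component. It has depth at least $1$ on its last cell, so it contributes at least $0$. The depth of $y$ is therefore positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oneprime}]
By \eqref{symmetry} and right continuity, it suffices to show that $f\le1$. Suppose that $h=\max f\ge2$. Let $m$ be the largest value of $\varphi(x-)$ among the points $x$ with $\delta(x)=1$, and let $x_0$ attain it. For every $x$ with $\delta(x)=1$, Lemma \ref{tight} gives
\[
f(x-)+\varphi(x-)=\varphi((Tx)-)\le m.
\]
Travel from $x_0$ in the positive direction, and let $x_1$ be the first point of $E$, possibly $x_0$ itself, with $f(x_1+)=h$. Then $\delta(x_1)=1$ and $f(x_1-)=h-1\ge1$. Hence $\varphi(x_1-)\le m-1$, and in particular $x_1\ne x_0$.

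The set $\cA_{m-1}$ contains the cell ending at $x_1$ and omits the cell ending at $x_0$. The valley containing the former cell therefore begins at a point $x\in[x_0,x_1)$. By Lemma \ref{valley}, $f(x-)>h-1$. But $f(x_0-)<h$, and $f<h$ on every cell between $x_0$ and $x_1$. This is a contradiction.
\end{proof}

\section{The connection between real and integral parameters}\label{real}

In this section and the next, $K$ and $L$ are fixed, and constants may depend on them. We begin with a uniform version of Landau's criterion, and then deduce Corollary \ref{cor} from Theorem \ref{oneterm}.

\begin{lem}\label{measure}
There are $c_0,C_0>0$ such that the following hold for every balanced $v$ with positive real entries.
\begin{enumerate}
\item The set of $y\in[0,1]$ with $f(y;v)\le0$ has measure at least $c_0$.
\item If $\dist(v,\cL)\ge C_0$, the set of $y\in[0,1]$ with $f(y;v)<0$ has measure at least $c_0$.
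\end{enumerate}
\end{lem}

\begin{proof}
Otherwise there is a sequence $v^{(k)}$ along which the measure in question tends to $0$, with $\dist(v^{(k)},\cL)\to\infty$ in case (ii). Pass to a subsequence so that, for each $h\in\Z^N$, either $h\cdot v^{(k)}$ converges or its absolute value tends to infinity. The $h$ of the first kind form a group $\Gamma$, and $\Z^N/\Gamma$ is torsion free. Let $V=\Gamma^\perp\subset\R^N$, and let $\mathbb T$ be the image of $V$ in $(\R/\Z)^N$.

Write $v^{(k)}=w^{(k)}+r^{(k)}$ with $w^{(k)}\in V$ and $r^{(k)}\perp V$. The vectors $r^{(k)}$ are bounded. The relation $\sum a_k=\sum b_l$ belongs to $\Gamma$, so it holds on $V$, and hence also for $r^{(k)}$. Let $I$ be the set of coordinates that do not vanish identically on $V$. For $i\in I$ we have $w_i^{(k)}\to+\infty$. By Weyl's criterion, for any fixed $y_0>0$ the points $yw^{(k)}$ with $0\le y\le y_0$ become equidistributed in $\mathbb T$.

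Let $\mathbb T^\circ$ be the set of $z\in\mathbb T$ with $z_i\ne0$ for all $i\in I$. On $\mathbb T^\circ$ the function $G$ is continuous and integer valued. It takes the value $0$ there, namely at $\varepsilon w^{(k)}$ for large $k$ and small $\varepsilon>0$. In case (ii) it also takes a negative value there. Indeed $w^{(k)}\notin\cL$ for large $k$, so $f(\,\cdot\,;w^{(k)})$ is negative on an interval.

Choose a compact set $\Omega\subset\mathbb T^\circ$, with nonempty interior, on which $G$ has the relevant value. Let $y_0$ be small, and suppose that $0\le y\le y_0$ and $yw^{(k)}\in\Omega$. Then
\[
\{yv_i^{(k)}\}=\{yw_i^{(k)}\}+yr_i^{(k)}
\]
for every $i$. For $i\notin I$ this holds because $r_i^{(k)}=v_i^{(k)}>0$. Hence $f(y;v^{(k)})=G(yw^{(k)})$. By equidistribution the measure of the set of such $y$ stays bounded away from $0$, which is a contradiction.
\end{proof}

\begin{lem}\label{separation}
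Every balanced $v\in\N^N$ outside $\cL$ satisfies $\dist(v,\cL)\ge c_0/(4N)$.
\end{lem}

\begin{proof}
There is an $x>0$ with $f(x;v)<0$ and no $xv_i$ an integer, so $\dist(v,\cL)>0$. Apply Lemma \ref{measure}(ii) to a large integer multiple of $v$. By periodicity, $f(x;v)<0$ on a subset of $[0,1]$ of measure at least $c_0$. The $x\in[0,1]$ for which some $xv_i$ is within $c_0/(4N)$ of an integer have measure at most $c_0/2$. At any remaining $x$ of the subset, $f(x;w)=f(x;v)<0$ for every $w$ at distance less than $c_0/(4N)$ from $v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} (using Theorem \ref{oneterm})]
(i) The entries of $w$ are positive. Let $V$ be the smallest rational subspace containing $w$. By Kronecker's theorem, the ray through $w$ is dense in the image of $V$ in $(\R/\Z)^N$. Hence $G\ge0$ at all points of this image that have no zero coordinate. It follows that every rational point of $V$ with positive entries lies in $\cL$. By Theorem \ref{bober}, such a point has the form described in the corollary. The vectors of that form are the positive points of a finite union of linear subspaces, so $w$ has that form too.

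(ii) Suppose that $u_n$ is an integer and that $(\ba,\bb)\notin\cL$. Apply Theorem \ref{oneterm} to $n(\ba,\bb)$. Together with Lemma \ref{separation}, it gives $n\ll R(nM_0)$. If $n\ge M_0$, this bounds $n$ by a constant. If $n<M_0$, it gives $\log n\ll(\log M_0)^{3/4}(\log\log M_0)^{1/4}$. Both are impossible when $C'$ is large.
\end{proof}

\section{A classification of individual integral quotients}

\subsection{Exponential sums over primes}
We use two standard estimates for a real smooth function $g$ on an interval $I\subset[Y,2Y]$, where $Y\ge2$.

The first is van der Corput's \cite[Theorems 5.9 and 5.13]{Ti}. If $k\ge2$, $\kappa=2^{k-1}$ and $\lambda\le|g^{(k)}|\le h\lambda$ on $I$, then
\begin{equation}\label{vdc}
\sum_{n\in I}e(g(n))\ll_k 1+hY\lambda^{1/(2\kappa-2)}+Y^{1-2/\kappa}\lambda^{-1/(2\kappa-2)}.
\end{equation}
The second is Vinogradov's \cite[Theorem 8.25]{IK}, in the form given in \cite[Section 5]{MRSTT}. Suppose that $\Phi\ge Y^4$, $\alpha\ge1$ and $(\log\alpha)(\log\Phi)^2<10^{-3}(\log Y)^3$. Suppose also that
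\[
\alpha^{-k^3}\Phi\le t^k|g^{(k)}(t)|/k!\le\alpha^{k^3}\Phi
\]
for $t\in I$ and $1\le k\le10\lceil\log\Phi/\log Y\rceil+1$. Then
\begin{equation}\label{vino}
\sum_{n\in I}e(g(n))\ll\alpha Y\exp\big(-2^{-18}(\log Y)^3/(\log\Phi)^2\big).
\end{equation}

\begin{lem}\label{expsum}
For $0<\eta<1$ there are $c,c'>0$ with the following property. Let $1\le J^3\le c'\log P$, and let $\theta(t)=\sum_{j=1}^Jc_jt^{-j}$ have real coefficients. Suppose that for some $i$ the number $F=|c_i|P^{-i}$ satisfies
\[
P^\eta\le F\le P^{J+1},\qquad |c_j|P^{-j}\le FP^{-\eta}\quad(j\ne i).
\]
Then
\[
\sum_{P<p\le2P}e(\theta(p))\log p\ll_\eta P\exp(-c\log P/J^2).
\]
\end{lem}

\begin{proof}
We take $c'$ small, and we allow $c$ to decrease from line to line. Factors $e^{O(J)}$ and $(\log P)^{O(1)}$ can then be absorbed into the saving.

We first treat sums over integers. Let $P^{1/3}\le Y\le2P$, and let $g(t)=\sum_{j\le J}d_jt^{-j}$. Suppose that $\Phi=|d_i|Y^{-i}$ lies in $[P^{\eta/2},P^{J+2}]$, and that $|d_j|Y^{-j}\le\Phi P^{-\eta/2}$ for $j\ne i$. For $t\in[Y,2Y]$ and $1\le k\ll J$ we have
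\[
\frac{t^k}{k!}|g^{(k)}(t)|=\Big|\sum_j\binom{j+k-1}{k}d_jt^{-j}\Big|=e^{O(J)}\Phi,
\]
since the term $j=i$ dominates. If $\Phi\ge Y^4$, apply \eqref{vino} with $\alpha=e^{O(J)}$. If $Y^{3/2}<\Phi<Y^4$, apply \eqref{vdc} with $k=5$. If $\Phi\le Y^{3/2}$, apply \eqref{vdc} with $k=2$. In each case, for every interval $I\subset[Y,2Y]$,
\begin{equation}\label{integers}
\sum_{n\in I}e(g(n))\ll Y\exp(-c\log P/J^2).
\end{equation}

Higher prime powers are negligible. Vaughan's identity \cite[Section 13.4]{IK}, with both cutoffs equal to $P^{1/3}$, reduces the lemma to sums of two kinds, at the cost of powers of $\log P$.

Sums of the first kind have the form $\sum_{m\le P^{2/3}}|\sum_{n\in I_m}e(\theta(mn))|$, where $I_m\subset[P/m,2P/m]$ is an interval. For these, \eqref{integers} applies directly with $Y=P/m$.

Sums of the second kind have the form
\[
\sum_{\substack{Q<m\le2Q,\ Y<n\le2Y\\P<mn\le2P}}\beta_m\gamma_ne(\theta(mn)).
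\]
Here $Q,Y\ge P^{1/3}$, $QY\asymp P$, and the coefficients have mean square $(\log P)^{O(1)}$. Cauchy's inequality in $n$ leads to sums of $e(\theta(mn)-\theta(m'n))$ over intervals of $n$. Take $m\le m'$ and put $\tau=1-m/m'$. For each $m$ or $m'$, the pairs with $\tau<P^{-\eta/3}$ form a proportion $O(P^{-\eta/3})$, and we bound them trivially. For the other pairs, the coefficients $d_j=c_j(m^{-j}-m'^{-j})$ satisfy
\[
|d_j|Y^{-j}=e^{O(J)}\tau|c_j|P^{-j},
\]
because $\tau\le1-(m/m')^j\le j\tau$. So \eqref{integers} applies again.
\end{proof}

\subsection{The classification}
We now show that a vector far from $\cL$ has a prime in the denominator of its quotient. We first choose a range of primes in which Lemma \ref{expsum} applies to every relevant phase. We then compare the points $v/p^j$ with independent random points.

\begin{proof}[Proof of Theorem \ref{oneterm}]
Suppose that $\rho=\dist(v,\cL)\ge R(X)$, with $C$ large. Since $0\in\cL$, we have $\rho\le X$. Put
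\[
J=\floor{4\log X/\log\rho}\ge4,\qquad H=C_1J,
\]
where the integer $C_1$ depends only on $K$ and $L$ and is fixed in Step 3. Our assumption gives
\begin{equation}\label{size}
J^3\log J\ll C^{-4}\log\rho.
\end{equation}

\emph{Step 1: the range of primes.}
Let $\mathcal M$ be the set of nonzero numbers $|h\cdot v|$, where $h\in\Z^N$ has entries at most $H$ in absolute value. Put $B=N\cdot N!\,H^N$. By Cramer's rule, any $N+1$ such vectors $h$ satisfy a nontrivial integer relation with coefficients at most $N!\,H^N$. So $\mathcal M$ cannot contain $N+1$ numbers each exceeding $B$ times the one before. Hence $\mathcal M$ is covered by at most $N$ intervals $[\mu_s,B\mu_s]$ with $\mu_s\ge1$.

Let $1/\log P$ range over $[2/\log\rho,\,4/\log\rho]$. For any fixed $\xi\ge0$, the number $\xi/\log P$ lies within $2\eta$ of a positive integer on a proportion $O(\eta)$ of this range. Apply this to the numbers $\xi=\log\mu_s$ and $\xi=|\log(\mu_s/\mu_{s'})|$, with $\eta>0$ small in terms of $N$. By \eqref{size}, $\log B\le\eta\log P$ when $C$ is large. We obtain $P\in[\rho^{1/4},\rho^{1/2}]$ such that
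\begin{equation}\label{gaps}
mP^{-j}\quad\text{and}\quad(m/m')P^{-j}\quad\text{lie outside }(P^{-\eta},P^\eta)
\end{equation}
for all $m,m'\in\mathcal M$ and all $j\ge1$. Note that $P^{J+1}>X$.

\emph{Step 2: a random model.}
Let $\E_p$ denote the average over primes $P<p\le2P$, weighted by $\log p$. Let $y_1,\dots,y_J$ be independent and uniform on $[0,1]$, and put $z_j=y_jv/P^j\bmod1$. We claim that for all $h_1,\dots,h_J\in\Z^N$ with entries at most $H$ in absolute value,
\begin{equation}\label{compare}
\E_p\,e\Big(\sum_jh_j\cdot v/p^j\Big)=\E\,e\Big(\sum_jh_j\cdot z_j\Big)+O\big(\exp(-c\log P/J^2)\big).
\end{equation}
Put $c_j=h_j\cdot v$. If every $|c_j|P^{-j}$ is at most $P^{-\eta}$, then both expectations are $1+O(JP^{-\eta})$. Otherwise, by \eqref{gaps}, the largest of these numbers is at least $P^\eta$, and it exceeds each of the others by a factor of at least $P^\eta$. It is at most $NHX/P\le P^{J+1}$. The expectation on the right is then $O(P^{-\eta})$, and Lemma \ref{expsum} bounds the one on the left. This proves \eqref{compare}.

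\emph{Step 3: prescribing the digits.}
Put $\epsilon_1=-1$, and $\epsilon_j=0$ for $2\le j\le J$. Apply Lemma \ref{measure} to $v/P^j$, noting that $\dist(v/P,\cL)\ge\rho^{1/2}\ge C_0$. It shows that $G(z_j)\le\epsilon_j$ with probability at least $c_0$.

Let $I_j$ be the set of $i$ with $v_iP^{-j}\ge P^\eta$. By \eqref{gaps}, the other coordinates have $v_iP^{-j}\le P^{-\eta}$. Divide $[0,1)$ into $4N$ equal intervals. We can choose intervals $\Delta_{ji}$ among them, for $i\in I_j$, such that the event
\[
G(z_j)\le\epsilon_j\quad\text{and}\quad\{z_{ji}\}\in\Delta_{ji}\ \text{ for all }i\in I_j
\]
has probability at least $c_1=c_0(4N)^{-N}$.

Suppose that a prime $p\in(P,2P]$ satisfies
\begin{equation}\label{target}
\{v_i/p^j\}\in\Delta_{ji}\qquad(1\le j\le J,\ i\in I_j).
\end{equation}
Then $f(p^{-j};v)=G(v/p^j)\le\epsilon_j+\frac14+NP^{-\eta}$. This value is an integer, so it is at most $\epsilon_j$. The terms of \eqref{legendre} with $j>J$ vanish, and hence $\nu_p(U(v))\le-1$. It remains to find such a prime.

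For each pair $\sigma=(j,i)$, take Selberg's trigonometric polynomials $m_\sigma\le1_{\Delta_\sigma}\le M_\sigma$ of degree at most $H$, with $\int_0^1(M_\sigma-m_\sigma)=2/(H+1)$; see \cite[Chapter 1]{Mo}. A nonnegative trigonometric polynomial of degree $H$ is at most $H+1$ times its mean, so $0\le M_\sigma\le3$. Evaluate the polynomials with index $\sigma$ at the coordinate with index $\sigma$. A telescoping sum shows that
\[
\prod_\sigma1_{\Delta_\sigma}\ \ge\ W:=\prod_\sigma M_\sigma-\sum_\sigma(M_\sigma-m_\sigma)\prod_{\sigma'\ne\sigma}M_{\sigma'}.
\]
The absolute values of the Fourier coefficients of $W$ have sum at most $\exp(O(J\log J))$.

In the random model, put $E_j=\E\prod_{i\in I_j}M_{ji}(z_{ji})$, so that $E_j\ge c_1$. For $i\in I_j$, the density of $z_{ji}$ on the circle is at most $1+P^{-\eta}$. Therefore
\[
\E\Big[(M_{ji}-m_{ji})\prod_{i'\in I_j,\ i'\ne i}M_{ji'}\Big]\le3^{N+1}/H.
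\]
Choose $C_1\ge2N3^{N+1}/c_1$. Since the $z_j$ are independent,
\[
\E W\ge\Big(1-\frac{NJ\,3^{N+1}}{c_1H}\Big)\prod_jE_j\ge\frac{c_1^J}2.
\]
By \eqref{compare}, the average over primes of $W(v/p,\dots,v/p^J)$ is at least
\[
\frac{c_1^J}{2}-\exp\big(O(J\log J)-c\log P/J^2\big).
\]
By \eqref{size}, this is positive when $C$ is large. So some prime satisfies \eqref{target}, and $U(v)$ is not an integer.
\end{proof}

\section{A listing of counterexamples}

\begin{proof}[Proof of Proposition \ref{limits}]
(i) Take $u_n=\binom{2n}{n}^2\big/\binom{2pn}{pn}$, which has height one. Since $s_p(pm)=s_p(m)$, we have $\nu_p(u_n)=\nu_p\binom{2n}n\ge0$. On the other hand, $f(1/(2p))=-1$.

(ii) Take
\[
u_n=\frac{((p+1)^2n)!\;n!}{((p+1)n)!^3\,((p^2-p-1)n)!}.
\]
The digit sum is subadditive and invariant under multiplication by $p$, so
\begin{align*}
s_p((p+1)^2n)&\le2s_p((p+1)n),\\
s_p(n)=s_p(p^2n)&\le s_p((p+1)n)+s_p((p^2-p-1)n).
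\end{align*}
Adding these gives $\nu_p(u_n)\ge0$. At $x=(p+1)/(p+2)$, however,
\[
f(x)=\frac{3+(p-3)-2(p+1)}{p+2}=-1.
\]

(iii) For $a\ge20$ take
\[
u_m=\frac{(2am)!\,(3m)!}{(am)!\,((a+1)m)!\,(2m)!}=\binom{3m}{m}\binom{2am}{am}\Big/\binom{am+m}{m}.
\]
There is an $x\in[0.6,0.65]$ with $0.4\le\{ax\}<0.5$, and at this point $f(x)=-1$. So the ratio is not integral.

Let $Y=\floor{\exp(300(\log n)^2)}$, and choose the integer $a$ uniformly from $(Y,2Y]$. We show that, with probability tending to $1$, $\binom{am+m}m$ divides $\binom{2am}{am}$ for all $m\le n$. By Kummer's theorem, the valuations of these two numbers at $p$ count the carries in the base $p$ additions $am+m$ and $am+am$.

If $p>2n$, a carry in the first addition at the position $p^j$ forces $\{am/p^j\}>1/2$. It therefore forces a carry in the second addition at the same position.

For $p\le2n$, let $p^t$ be the least power of $p$ that is at least $n^6$. If the first addition has at least $t$ carries, then $p^t$ divides $am+i$ for some $1\le i\le m$. For given $m$, $i$ and $p$, this has probability $O(n^{-5})$. So with probability $1-O(n^{-2})$ it never happens.

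Now let $m'$ be the part of $m$ prime to $p$, and put $r=\floor{\log Y/(2\log p)}$. For large $n$ we have $r\ge100\log n$ and $r\ge6t$. Each residue class modulo $p^r$ contains $am'$ with probability at most $2p^{-r}$. A uniformly random digit is at least $p/2$ with probability at least $1/3$, and each such digit of $am'$ causes a carry in $am+am$. By Hoeffding's inequality, the probability of fewer than $r/6$ carries is at most $2e^{-r/18}=O(n^{-5})$. Summing over $m$ and $p$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} A. Adolphson and S. Sperber, \emph{On integrality properties of hypergeometric series}, arXiv:1905.03235.
\bibitem{BB} J. P. Bell and J. W. Bober, \emph{Bounded step functions and factorial ratio sequences}, Int. J. Number Theory 5 (2009), 1419--1431.
\bibitem{BH} F. Beukers and G. Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989), 325--354.
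\bibitem{Bo} J. W. Bober, \emph{Factorial ratios, hypergeometric series, and a family of step functions}, J. Lond. Math. Soc. (2) 79 (2009), 422--444. Numbering follows the 2007 arXiv version.
\bibitem{Bor} A. Borisov, \emph{Quotient singularities, integer ratios of factorials, and the Riemann hypothesis}, Int. Math. Res. Not. IMRN (2008).
\bibitem{Ch} G. Christol, \emph{Fonctions hyperg\'eom\'etriques born\'ees}, Groupe d'\'etude d'analyse ultram\'etrique 14 (1986/87).
\bibitem{FHN} C. Franc, N. Heisz and H. Nardone, \emph{Density formulas for $p$-adically bounded primes for hypergeometric series with rational and quadratic irrational parameters}, arXiv:2412.02523.
\bibitem{GR} A. Granville and O. Ramar\'e, \emph{Explicit bounds on exponential sums and the scarcity of squarefree binomial coefficients}, Mathematika 43 (1996), 73--107.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
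\bibitem{Je} O. Jenkinson, \emph{Ergodic optimization in dynamical systems}, Ergodic Theory Dynam. Systems 39 (2019), 2593--2618.
\bibitem{Ka} N. M. Katz, \emph{Exponential Sums and Differential Equations}, Princeton Univ. Press, 1990.
\bibitem{KRT} N. M. Katz, A. Rojas-Le\'on and P. H. Tiep, \emph{A rigid local system with monodromy group the big Conway group $2.\mathrm{Co}_1$ and two others with monodromy group the Suzuki group $6.\mathrm{Suz}$}, arXiv:1901.03894.
\bibitem{La} E. Landau, \emph{Sur les conditions de divisibilit\'e d'un produit de factorielles par un autre}, Nouv. Ann. Math. (3) 19 (1900), 344--362.
\bibitem{Law} J. Lawrence, \emph{Finite unions of closed subgroups of the $n$-dimensional torus}, in Applied Geometry and Discrete Mathematics, Amer. Math. Soc., 1991.
\bibitem{MRSTT} K. Matom\"aki, M. Radziwi\l\l, X. Shao, T. Tao and J. Ter\"av\"ainen, \emph{Singmaster's conjecture in the interior of Pascal's triangle}, Q. J. Math. 73 (2022), 1137--1177.
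\bibitem{Mo} H. L. Montgomery, \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, Amer. Math. Soc., 1994.
\bibitem{Po} C. Pomerance, \emph{Divisors of the middle binomial coefficient}, Amer. Math. Monthly 122 (2015), 636--644.
\bibitem{RV} F. Rodriguez-Villegas, \emph{Integral ratios of factorials and algebraic hypergeometric functions}, arXiv:math/0701362.
\bibitem{San} J. W. Sander, \emph{Prime power divisors of binomial coefficients}, J. Reine Angew. Math. 430 (1992), 1--20.
\bibitem{Sar} A. S\'ark\"ozy, \emph{On divisors of binomial coefficients, I}, J. Number Theory 20 (1985), 70--80.
\bibitem{So1} K. Soundararajan, \emph{Integral factorial ratios}, Duke Math. J. 171 (2022), 633--672.
\bibitem{So2} K. Soundararajan, \emph{Integral factorial ratios: irreducible examples with height larger than $1$}, arXiv:1906.06413.
\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford Univ. Press, 1986.
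\bibitem{Va} V. I. Vasyunin, \emph{On a system of step functions}, J. Math. Sci. 110 (2002), 2930--2943.
\end{thebibliography}

\end{document}
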